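\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\TSPP}{TSPP}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lp}{loop}
\DeclareMathOperator{\asym}{\mathbf{ASym}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tV}{\mathsf{V}}
\newcommand{\tW}{\mathsf{W}}

\numberwithin{equation}{section}

\title[The Schur expansion for monotone triangles]{The Schur expansion for monotone triangles with arbitrary bottom row}
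\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aigner, Fischer, Konvalinka, Nadeau and Tewari expanded a symmetric generating function of alternating sign matrices into Schur polynomials, with one term for each totally symmetric plane partition. They observed experimentally that Schur positivity persists for monotone triangles with any bottom row. We prove this by an explicit rule of Littlewood--Richardson type, which also covers monotone trapezoids and products with a Schur polynomial. An analogous rule holds for the Temperley--Lieb loop model. It shows that the homogeneous components of the level one solution of the quantum Knizhnik--Zamolodchikov equation are generating functions of alternating sign matrices. This proves the conjectured non-negativity of their coefficients and answers a question of Di Francesco and Zinn-Justin.
\end{abstract}

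\maketitle

\section{Introduction}

\emph{Alternating sign matrices} (ASMs) have been tied to \emph{plane partitions} ever since Robbins and Rumsey \cite{RR} defined them. The best known link is that they are equinumerous with totally symmetric self-complementary plane partitions (TSSCPPs) \cite{And,Zei96}. A more recent one is due to Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite{AFKNT}, who showed that \emph{totally symmetric plane partitions} (TSPPs) govern the Schur expansion of a multivariate generating function of ASMs. Since ASMs are the \emph{monotone triangles} with one particular bottom row, it is natural to ask what replaces TSPPs for the other bottom rows. This paper answers that question.

For integers $0\le k_1<\dots<k_n$ and $\x=(x_1,\dots,x_n)$, the \emph{modified Robbins polynomial} is
\begin{equation}\label{eq:R}
R_{\bk}(u,v,w;\x):=\frac{\asym\left[\prod\limits_{i=1}^n x_i^{k_i}\prod\limits_{1\le i<j\le n}(v+wx_i+ux_ix_j)\right]}{\prod\limits_{1\le i<j\le n}(x_j-x_i)},
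\end{equation}
where $\asym f=\sum_{\sigma\in\mathcal S_n}\sgn(\sigma)f(x_{\sigma(1)},\dots,x_{\sigma(n)})$. It is a generating function of monotone triangles with bottom row $\bk$, see \cite{FS23,FH}. The following theorem was proved in \cite{AFKNT} for $w=1-u-v$, and in the present form by Fischer and Schreier-Aigner \cite{FS24}.

\begin{theo}\label{thm:old}
For every $n\ge1$,
\[
R_{(0,1,\dots,n-1)}=\sum_{T\in\TSPP_{n-1}}u^{\sum_i(a_i+1)}\,v^{\binom n2-\sum_i(b_i+1)}\,w^{\sum_i(b_i-a_i)}\,s_{(a_1,\dots,a_l|b_1+1,\dots,b_l+1)}(\x),
\]
where $(a_1,\dots,a_l|b_1,\dots,b_l)$ is the diagonal of $T$ in Frobenius notation.
\end{theo}

Further determinantal formulas for this sum were found by H\"ormayer and Schreier-Aigner \cite{HS}. For general $\bk$, it is reported in \cite[Section~5]{AFKNT}, on the basis of data, that the Schur coefficients are still polynomials in $u,v,w$ with non-negative coefficients. Two degenerations are classical. For $u=0$ one obtains the symmetric Grothendieck polynomials, whose Schur expansion is due to Lenart \cite{Len}. For $w=0$ one obtains a Schur polynomial times $\prod_{i<j}(v+ux_ix_j)$, and the Littlewood--Richardson rule applies. To our knowledge the general case has remained open.

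Our main result settles it. More generally, it treats the generating function $R_{\bk/\bl}$ of monotone trapezoids with top row $\bl$ and bottom row $\bk$, multiplied by any Schur polynomial. We write $R_{\bk/\bl}$ as a sum of monomials $\omega(M)\x^{\mu(M)}$ over \emph{configurations} $M$, where $\omega(M)$ is a monomial in $u,v,w$. Each configuration has a matrix of \emph{steps} with entries in $\{-1,0,1,2,3\}$. It is called \emph{lattice} if the partial row sums of this matrix, taken from the right, grow by at most $1$ from each row to the next. The precise definitions are in Section~\ref{sect:notion}.

\begin{theo}\label{thm:main}
For all $0\le k_1<\dots<k_n$,
\[
R_{\bk}(u,v,w;\x)=\sum_{M}\omega(M)\,s_{\mu(M)}(\x),
\]
where $M$ runs over the lattice configurations with bottom row $\bk$. More generally, for every shape $\bk/\bl$ and every partition $\nu$ with at most $n$ parts,
\begin{equation}\label{eq:main}
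s_\nu(\x)\,R_{\bk/\bl}(u,v,w;\x)=\sum_{M}\omega(M)\,s_{\nu+\mu(M)}(\x),
\end{equation}
where $M$ runs over the $\nu$-lattice configurations of shape $\bk/\bl$. In particular, all Schur coefficients lie in $\mathbb N[u,v,w]$.
\end{theo}

For instance, there are twelve lattice configurations with bottom row $(0,1,3)$, and they give
\begin{multline*}
R_{(0,1,3)}=v^3s_{1}+v^2w\,s_{1,1}+(uv^2+vw^2)s_{1,1,1}+uv^2s_{2,1}+2uvw\,s_{2,1,1}\\
+u^2v\,(s_{2,2,1}+s_{3,1,1})+2u^2w\,s_{2,2,2}+u^3s_{3,2,2}.
\end{multline*}
For the bottom row $(0,1,\dots,n-1)$ we give a bijection between lattice configurations and TSPPs, so Theorem~\ref{thm:old} is recovered without any determinant.

The same method leads to a second link between ASMs and plane partitions. The level one solution of the quantum Knizhnik--Zamolodchikov (qKZ) equation assigns a polynomial $\psi_\rho(\tau)$ to each non-crossing perfect matching $\rho$ of $2n$ points. It was observed in \cite{DZ05,KP} that the coefficients appear to be non-negative, and Di Francesco and Zinn-Justin asked for an interpretation of $\tau$ in terms of ASMs \cite[Section~1.2]{DZ08}. We associate with each ASM $A$ an explicit system of curves, which consists of $\lp(A)$ closed loops and of open curves that determine a matching $\rho(A)$.

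\begin{theo}\label{thm:qkz}
For every non-crossing perfect matching $\rho$ of $2n$ points,
\[
\psi_\rho(\tau)=\sum_{A:\ \rho(A)=\rho}\tau^{\lp(A)},
\]
where the sum is over $n\times n$ ASMs.
\end{theo}

Two equidistribution results follow. First, $\psi_\rho(1)$ counts the fully packed loop configurations with link pattern $\rho$, by the theorem of Cantini and Sportiello \cite{CS}. Hence $\rho(A)$ has the same distribution as that link pattern. Second, TSSCPPs in a $(2n,2n,2n)$-box are encoded by non-intersecting paths with steps $(0,1)$ and $(1,1)$ from the points $(i,-i)$, $1\le i<n$, to the horizontal axis, and $\sum_\rho\psi_\rho(\tau)$ counts them with weight $\tau$ per step $(0,1)$ \cite{DZ08,Zei07}. Hence this statistic on TSSCPPs has the same distribution as $\lp$ on ASMs.

The paper is organised as follows. Section~\ref{sect:notion} introduces lattice configurations and relates them to TSPPs. Section~\ref{sect:lem} contains a straightening lemma, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sect:proof}. Section~\ref{sect:loop} gives the Schur expansion for the loop model, and Theorem~\ref{thm:qkz} is proved in Section~\ref{sect:qkz}.

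\section{Monotone triangles, lattice configurations and TSPPs}\label{sect:notion}

Throughout, $\delta=(n-1,\dots,1,0)$ and $\Delta(\x)=\prod_{i<j}(x_i-x_j)$, so that $\Delta(\x)s_\mu(\x)=\asym\x^{\mu+\delta}$. Rows are numbered from top to bottom.

We use eight square tiles whose sides are labelled $0$ or $1$. Each has a \emph{weight} and a \emph{step}.
\[
\begin{array}{l|cccccccc}
\text{tile}&\tA_0&\tA_1&\tB_0&\tB_1&\tC&\tV&\tW&\tU\\\hline
\text{left, right}&0,0&1,1&0,0&1,1&1,0&0,1&0,1&0,1\\
\text{top, bottom}&0,0&1,1&1,1&0,0&0,1&1,0&1,0&1,0\\
\text{weight}&1&v&ux&x&1&v&wx&ux^2\\
\text{step}&0&0&2&2&1&-1&1&3
\end{array}
\]
These are the vertices of the six-vertex model, one of which is split into three. Every tile satisfies
\begin{equation}\label{eq:step}
\text{step}=2\deg_x(\text{weight})+\text{left}-\text{right},\qquad \text{left}-\text{right}=\text{bottom}-\text{top}.
\end{equation}

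\begin{defi}
Let $\bl$ and $\bk$ be strictly increasing sequences in $\{0,\dots,N-1\}$, where $\bk$ has $n$ more entries than $\bl$. A \emph{configuration of shape $\bk/\bl$} is an array of tiles with rows $1,\dots,n$ and columns $0,\dots,N-1$ in which neighbouring tiles agree on their common side. The left boundary is labelled $1$ and the right boundary is labelled $0$. The top and bottom boundaries are labelled $1$ exactly in the columns $\bl$ and $\bk$, respectively.

Put $x=x_i$ in row $i$ and write the product of the weights of all tiles of $M$ as $\omega(M)\x^{\mu(M)}$, with $\omega(M)$ a monomial in $u,v,w$. We set $R_{\bk/\bl}=\sum_M\omega(M)\x^{\mu(M)}$.
\end{defi}

If $\bl$ is empty, we speak of configurations with \emph{bottom row} $\bk$. Let us check that their generating function is \eqref{eq:R}. A \emph{monotone triangle} is an integer array $(a_{i,j})_{1\le j\le i\le n}$ with strictly increasing rows and $a_{i+1,j}\le a_{i,j}\le a_{i+1,j+1}$. Let $\ell_i$, $r_i$ and $c_i$ count the entries $a_{i-1,j}$ that are equal to $a_{i,j}$, to $a_{i,j+1}$, and to neither. By \cite[Theorem~3.1]{FS23}, see also \cite[Section~3]{FH}, the polynomial \eqref{eq:R} is the sum of
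\begin{equation}\label{eq:MT}
\prod_{i=1}^n u^{r_i}v^{\ell_i}\,x_i^{\sum_ja_{i,j}-\sum_ja_{i-1,j}+r_i-\ell_i}\,(vx_i^{-1}+w+ux_i)^{c_i}
\end{equation}
over all monotone triangles with bottom row $\bk$. Under the usual correspondence with the six-vertex model, the $a_{i,j}$ are the columns with bottom label $1$ in row $i$. This row then contains $\ell_i$ tiles $\tA_1$, $r_i$ tiles $\tB_0$ and $c_i$ tiles from $\{\tU,\tV,\tW\}$. The number of its tiles with right label $1$ is $\sum_ja_{i,j}-\sum_ja_{i-1,j}$, and all but $\ell_i+c_i$ of them are $\tB_1$. Summing over the choices among $\tU,\tV,\tW$ therefore gives \eqref{eq:MT}.

\begin{defi}
For a configuration $M$ and $0\le t\le N$, let $p_i(t)$ be the sum of the steps of the $t$ rightmost tiles in row $i$. Given a partition $\nu=(\nu_1,\dots,\nu_n)$, put
\[
m_i(t)=2(\nu_i+n-i)+p_i(t).
\]
We call $M$ \emph{$\nu$-lattice} if $m_1(t)>\dots>m_n(t)$ for all $t$, and \emph{lattice} if this holds for $\nu=\emptyset$.
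\end{defi}

By \eqref{eq:step}, the parity of $m_i(t)$ is the label to the left of these $t$ tiles, and $m_i(N)=2(\nu_i+\mu_i(M)+n-i)+1$. In particular, $\nu+\mu(M)$ is a partition when $M$ is $\nu$-lattice. The step matrices of the five lattice configurations with bottom row $(0,1,2)$ and their terms in Theorem~\ref{thm:main} are
\[
\begin{array}{ccccc}
\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix}&
\begin{pmatrix}2&1&0\\1&2&0\\0&0&1\end{pmatrix}&
\begin{pmatrix}2&1&0\\1&1&1\\0&1&2\end{pmatrix}&
\begin{pmatrix}2&2&1\\1&0&2\\0&1&2\end{pmatrix}&
\begin{pmatrix}2&2&1\\2&1&2\\1&2&2\end{pmatrix}\\[18pt]
v^3&uv^2s_{1,1}&uvw\,s_{1,1,1}&u^2v\,s_{2,1,1}&u^3s_{2,2,2}.
\end{array}
\]

The set $\TSPP_{n-1}$ consists of the order ideals of $\{1,\dots,n-1\}^3$ that are invariant under permutations of the coordinates. If $(T_{i,j})$ is the array of heights of $T\in\TSPP_{n-1}$, then its \emph{diagonal} $\diag(T)$ is the conjugate of the partition $(T_{1,1},T_{2,2},\dots)$. We use the classical encoding of a sixth of $T$ by paths, see \cite{Ste95} and the proof of \cite[Proposition~2.1]{AFKNT}. In suitable coordinates, it identifies the TSPPs with diagonal $(a_1,\dots,a_l|b_1,\dots,b_l)$ with the families of non-intersecting paths
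\begin{equation}\label{eq:paths}
(n-1-b_j,\,n-1-b_j)\longrightarrow(n-1-a_j,\,n-1),\qquad 1\le j\le l,
\end{equation}
with steps $(0,1)$ and $(1,1)$. Here $0\le a_j,b_j\le n-2$. The next proposition shows that Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}.

\begin{prop}\label{prop:TSPP}
There is a bijection $M\mapsto T$ from the lattice configurations with bottom row $(0,1,\dots,n-1)$ to $\TSPP_{n-1}$ such that $\omega(M)s_{\mu(M)}$ is the summand of $T$ in Theorem~\ref{thm:old}.
\end{prop}

\begin{proof}
Take $N=n$. Every column has top label $0$ and bottom label $1$. Reading downwards, the label changes to $1$ at $\tC$ and back to $0$ at $\tU,\tV,\tW$. By \eqref{eq:step}, exactly $n-t$ entries of $m(t)$ are even.

We claim that they are $2n-2,2n-4,\dots,2t$. This holds for $t=0$. Assume it for $t$ and consider the next column. Even entries of $m(t+1)$ come from the tiles $\tA_0,\tB_0,\tU,\tV,\tW$. The tile $\tA_0$ gives a value at most $2n-2$, and so do the others, since they lie below a $\tC$, whose new value is at most $2n-1$. The tile $\tB_0$ gives a value at least $2t+2$, and so do the others, since they lie above a $\tC$, whose new value is at least $2t+1$. There are $n-t-1$ distinct even values, so the claim follows.

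Next we determine the possible columns between $m(t)$ and $m(t+1)$. The labels force $\tB_1$ in the rows with $m_i(t)>2n-2$ and $\tA_1$ in the rows with $m_i(t)<2t$. Any other odd entry $2g+1$ has the neighbours $2g+2$ and $2g$. Their new values are at most $2g+4$ and at least $2g$, which excludes $\tU$ and $\tV$. The tile $\tB_1$ would force $\tA_0$ above it, and $\tA_1$ would force $\tB_0$ below it. Both violate the lattice condition, so the tile is $\tW$. Let $2g_1+1>\dots>2g_r+1$ be these entries. As $\tC$ and $\tW$ alternate, the tiles $\tC$ occur at entries $2h_0,\dots,2h_r$ with
\begin{equation}\label{eq:interlace}
n-1\ge h_0>g_1\ge h_1>\dots>g_r\ge h_r\ge t.
\end{equation}
Conversely, each such choice determines a column, and $m(t+1)$ is strictly decreasing. Indeed, the step increases from one row to the next only at the pairs $\tA_0\tC$ and $\tC\tB_0$. There it increases by $1$, while the old values differ by $2$.

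For each $t$ and $1\le j\le r$, draw the step from $(t,g_j)$ to $(t+1,g_j+1)$ and continue vertically to $(t+1,h_{j-1})$. If $h_r>t$, start a new path at $(t+1,t+1)$ and continue it vertically to $(t+1,h_r)$. A path ends when it reaches height $n-1$. The $g$'s of the next column are the $h_j$ in $[t+1,n-2]$, so the pieces fit together, and \eqref{eq:interlace} says exactly that they are disjoint. We obtain each family \eqref{eq:paths} exactly once.

A path ending at $(n-1-a,n-1)$ leaves an entry $2n-1$ that is followed by $a+1$ tiles $\tB_1$. It thus contributes the part $n+a$ to $\mu(M)+\delta$. A number $g\in[0,n-1]$ is missing from $\mu(M)+\delta$ if and only if a path starts at $(g+1,g+1)$. Hence $\mu(M)=(a_1,\dots,a_l|b_1+1,\dots,b_l+1)$. Finally, let $\omega(M)=u^\alpha v^\beta w^\gamma$. The tiles $\tW$ correspond to the steps $(1,1)$, so $\gamma=\sum_j(b_j-a_j)$. By \eqref{eq:MT} we have $\alpha+\beta+\gamma=\binom n2$ and $|\mu(M)|=\binom n2+\alpha-\beta$, which yields the required $\alpha$ and $\beta$.
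\end{proof}

\section{A straightening lemma}\label{sect:lem}

We begin with two rows. The following symmetry is of the kind usually derived from the Yang--Baxter equation. We verify it directly.

\begin{lem}\label{lem:two}
Consider arrays of tiles with two rows of a given length, with left boundary labels $1$ and with arbitrary fixed top and bottom labels. Let $\Phi_{\epsilon_1\epsilon_2}(x_1,x_2)$ be the generating function of those with right labels $\epsilon_1,\epsilon_2$. Then $\Phi_{00}$, $\Phi_{11}$ and $ux_2\Phi_{10}+\Phi_{01}$ are symmetric in $x_1,x_2$.
\end{lem}

\begin{proof}
Write $K_i=v+wx_i+ux_i^2$ and $(f,g)=(\Phi_{10},\Phi_{01})$. Appending a column on the right has the following effect.
\[
\begin{array}{c|c|c|c}
\text{top, bottom}&\text{new }\Phi_{00}&\text{new }\Phi_{11}&\text{new }(f,g)\\\hline
0,0&\Phi_{00}&x_1x_2\Phi_{11}&F(f,g):=(x_1f,\ K_2f+x_2g)\\
1,1&u^2x_1x_2\Phi_{00}&v^2\Phi_{11}&G(f,g):=(uvx_2f+K_1g,\ uvx_1g)\\
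0,1&ux_2f+g&0&\Phi_{11}\cdot(x_1,v)\\
1,0&0&vK_2f+x_2K_1g&\Phi_{00}\cdot(K_1,ux_1K_2)
\end{array}
\]
We show by induction that $\Phi_{00}$ and $\Phi_{11}$ are symmetric and that $(f,g)$ is a combination of $\xi=(x_1,v)$ and $\zeta=(1,-w-ux_2)$ with symmetric coefficients. For length $0$ we have $\Phi_{11}=1$, and the other three functions vanish. With $E=w+ux_1+ux_2$, one computes
\begin{gather*}
F\xi=(x_1+x_2)\xi-x_1x_2\zeta,\qquad F\zeta=\xi,\qquad (K_1,ux_1K_2)=E\xi+(v-ux_1x_2)\zeta,\\
G\xi=vE\xi+v^2\zeta,\qquad G\zeta=-(w+ux_1)(w+ux_2)\xi-vw\zeta .
\end{gather*}
At $\xi$ and $\zeta$, the linear form $ux_2f+g$ takes the values $v+ux_1x_2$ and $-w$, and the form $vK_2f+x_2K_1g$ takes the values $v(x_1K_2+x_2K_1)$ and $v(K_1+K_2)-K_1K_2$. All four values are symmetric. This completes the induction and also proves the last assertion.
\end{proof}

Now fix a shape $\bk/\bl$. For $0\le t\le N$ and $\epsilon\in\{0,1\}^n$, let $\Phi^t_\epsilon(\x)$ be the generating function of the fillings of the $N-t$ leftmost columns that have right labels $\epsilon$ and the prescribed labels on the other three sides. Each $m\in\mathbb Z^n$ can be written uniquely as $m=2\gamma+\epsilon$, and we define
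\[
[m]_t:=\asym\left[\x^\gamma\,\Phi^t_\epsilon(\x)\right].
\]
If we fix all tiles outside rows $i$ and $i+1$, then Lemma~\ref{lem:two} applies to these two rows. Since $\asym$ annihilates every function that is symmetric in $x_i,x_{i+1}$, we obtain, for adjacent positions and all integers $a$ and $g$,
\begin{align}
[\dots,a,a,\dots]_t&=0,\label{eq:rel1}\\
[\dots,2g,2g+1,\dots]_t+u\,[\dots,2g+1,2g+2,\dots]_t&=0.\label{eq:rel2}
\end{align}
These relations are similar in spirit to those of the $q$-wedge products in \cite{KMS}. For $t<N$, splitting off the last column and using \eqref{eq:step} gives
\begin{equation}\label{eq:rec}
[m]_t=\sum_Y\omega(Y)\,[m+\st(Y)]_{t+1}.
\end{equation}
Here $Y$ runs over the fillings of column $N-t-1$ with the prescribed top and bottom labels and with right labels $m\bmod2$. The vector $\st(Y)$ lists the steps of $Y$, and $\omega(Y)$ is the weight of $Y$ at $\x=(1,\dots,1)$.

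\begin{lem}\label{lem:straight}
If $m$ is strictly decreasing, then \eqref{eq:rec} remains true when the sum is restricted to those $Y$ for which $m+\st(Y)$ is strictly decreasing.
\end{lem}

\begin{proof}
Write $m'=m+\st(Y)$, and call $i$ an \emph{ascent} of $Y$ if $m'_i<m'_{i+1}$. At an ascent, the step in row $i+1$ exceeds the step in row $i$ by at least $2$. Exactly six vertical pairs of tiles have this property. Listing the upper tile first, we match them as follows:
\begin{equation}\label{eq:toggle}
\tA_0\tB_1\longleftrightarrow\tC\tU,\qquad \tV\tC\longleftrightarrow\tA_1\tB_0,\qquad \tV\tB_1\longleftrightarrow\tA_1\tU.
\end{equation}
For the first four pairs the steps differ by $2$, and the right labels show that $m_i-m_{i+1}$ is odd. For the last two the steps differ by $3$, and $m_i-m_{i+1}$ is even. Thus $m'_{i+1}=m'_i+1$ at every ascent. The left labels show that $m'_i$ is even for the pairs on the left of the arrows.

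Matched pairs have the same top, bottom and right labels. Passing from left to right in \eqref{eq:toggle} raises both steps by $1$ and multiplies $\omega(Y)$ by $u$. Exchanging a pair at an ascent therefore produces another column in \eqref{eq:rec}, which has an ascent in the same place. By \eqref{eq:rel2}, the two summands are negatives of each other.

Suppose that $i$ and $i+1$ are both ascents. The only tile that occurs in \eqref{eq:toggle} both as an upper and as a lower tile is $\tC$. So the three tiles are $\tV,\tC,\tU$, the entries of $m'$ are $2g,2g+1,2g+2$ for some $g$, and
\[
[\dots,2g,2g+1,2g+2,\dots]_{t+1}=-u\,[\dots,2g+1,2g+2,2g+2,\dots]_{t+1}=0.
\]

Let $\mathcal Y$ be the set of columns with a non-zero summand for which $m'$ is not strictly decreasing. By \eqref{eq:rel1}, each $Y\in\mathcal Y$ has an ascent, and we have just seen that it has no two consecutive ones. Apply \eqref{eq:toggle} at the smallest ascent $i$. The new column has the opposite summand and an ascent at $i$. Hence it lies in $\mathcal Y$, and so it has no ascent at $i-1$. Since $m'_1,\dots,m'_{i-1}$ are unchanged, its smallest ascent is again $i$. This is a sign-reversing involution on $\mathcal Y$.
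\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

It suffices to prove \eqref{eq:main}. By Lemma~\ref{lem:two}, the polynomial $R_{\bk/\bl}=\Phi^0_{(0,\dots,0)}$ is symmetric. Therefore
\[
\Delta(\x)\,s_\nu(\x)\,R_{\bk/\bl}=\asym\left[\x^{\nu+\delta}R_{\bk/\bl}\right]=[2(\nu+\delta)]_0 .
\]
The vector $m(0)=2(\nu+\delta)$ is strictly decreasing. Applying Lemma~\ref{lem:straight} for $t=0,\dots,N-1$, we obtain
\[
[m(0)]_0=\sum_{Y_1,\dots,Y_N}\omega(Y_1)\cdots\omega(Y_N)\,[m(N)]_N ,
\]
where the sum is over the sequences of compatible columns, listed from right to left, such that every $m(t)=m(t-1)+\st(Y_t)$ is strictly decreasing. Now $\Phi^N_\epsilon$ equals $1$ for $\epsilon=(1,\dots,1)$ and vanishes otherwise. The sequences that contribute are thus precisely the $\nu$-lattice configurations $M$ of shape $\bk/\bl$. For these,
\[
[m(N)]_N=\asym\x^{\nu+\mu(M)+\delta}=\Delta(\x)\,s_{\nu+\mu(M)}(\x),
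\]
and dividing by $\Delta(\x)$ gives \eqref{eq:main}.\qed

\section{Loop configurations, link patterns and ASMs}\label{sect:loop}

An $n\times N$ matrix $L$ with entries $0$ and $1$ defines a system of curves in a rectangle, as follows. Each entry is replaced by a unit square with two disjoint arcs between the midpoints of its sides. For $0$, the arcs join top to right and left to bottom. For $1$, they join top to left and right to bottom. The curves consist of $\lp(L)$ closed loops and a perfect matching $D(L)$ of the top, bottom, left and right boundary points. Let $\mu(L)$ be the vector of row sums of $L$, and put
\[
Z_D(\x)=\sum_{L:\ D(L)=D}\tau^{\lp(L)}\x^{\mu(L)} .
\]

\begin{defi}
Let $d_i(t)$ be the sum of the last $t$ entries of row $i+1$ of $L$ minus the sum of the last $t$ entries of row $i$. We call $L$ \emph{lattice} if $d_i(t)+d_i(t+1)\le1$ for all $1\le i<n$ and $0\le t<N$.
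\end{defi}

The next proposition is the counterpart of Theorem~\ref{thm:main}. Its proof follows the pattern of the proofs of the Littlewood--Richardson rule by Bender--Knuth involutions \cite{Gas,Ste02}.

\begin{prop}\label{prop:loop}
If $D$ joins no two left points and no two right points, then
\[
Z_D(\x)=\sum_{L\text{ lattice},\ D(L)=D}\tau^{\lp(L)}s_{\mu(L)}(\x).
\]
\end{prop}

\begin{proof}
Read rows $i$ and $i+1$ as a word in the letters $\binom00$, $\binom11$, $P=\binom10$ and $Q=\binom01$. The letter $P$ joins its two right points, and $Q$ joins its two left points. Call a word \emph{admissible} if it neither begins with $Q$ nor ends with $P$. Such a word factors uniquely into blocks
\[
P^aYQ^b,\qquad a,b\ge0,\quad Y\in\left\{\tbinom00,\tbinom11,PQ\right\}.
\]
For each of the three choices of $Y$, the words $PY$ and $YQ$ have the same matching and the same number of loops. Indeed, both consist of an arc around each of the four corners, together with one vertical curve and one loop if $Y=PQ$. Exchanging $a$ and $b$ in every block is therefore an involution $\theta$ on admissible words that preserves the matching and the number of loops, and exchanges the two row sums. If $D(L)=D$, then the whole word is admissible. Hence $Z_D$ is symmetric, and
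\begin{equation}\label{eq:loopalt}
\Delta(\x)Z_D(\x)=\sum_{L:\ D(L)=D}\tau^{\lp(L)}\asym\x^{\mu(L)+\delta}.
\end{equation}

In the rest of the proof, letters are numbered from the right. Call $(t,i)$ a \emph{defect} if $d_i(t)\ge1$, letter $t$ in rows $i,i+1$ is $Q$, and there is no $P$ immediately to its left. Suppose that there is no defect $(t',i)$ with $t'\le t$. Induction on $t$ shows that then
\begin{equation}\label{eq:dich}
d_i(t)\le0,\qquad\text{or}\qquad d_i(t)=1\text{ and letters $t+1,t$ are $PQ$}.
\end{equation}
So a matrix without defects is lattice, and $d_i(N)\le0$ shows that $\mu(L)$ is a partition. Conversely, a defect $(t,i)$ has $t<N$ by admissibility, and $d_i(t+1)\ge d_i(t)\ge1$, so $L$ is not lattice.

If $L$ has defects, let $(t,i)$ be the lexicographically smallest one. By \eqref{eq:dich} for $t-1$, we have $d_i(t)=1$. The letters to the left of letter $t$ in rows $i,i+1$ form an admissible word, to which we apply $\theta$. Since $d_i(t)=1$, this exchanges entries $i$ and $i+1$ of $\mu(L)+\delta$, so it negates the summand in \eqref{eq:loopalt}. The pair $(t,i)$ is still a defect, and no smaller defect is created. Indeed, defects $(t',j)$ with $t'<t$ depend only on the last $t$ columns, and a defect $(t,j)$ with $j\ne i$ requires $|j-i|\ge2$, so it depends only on unchanged rows. Thus the matrices with defects cancel in pairs.
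\end{proof}

From now on, $N=2n$. A \emph{link pattern} is a non-crossing perfect matching $\rho$ of $\{1,\dots,2n\}$. Let $D_\rho$ be the boundary matching that joins the bottom points according to $\rho$, and joins the left and right points of row $i$ to the top points $i$ and $2n+1-i$, respectively. By planarity, these are the only matchings that join all left and right points to the top.

An ASM is a square matrix over $\{0,1,-1\}$ whose non-zero entries alternate in sign and sum to $1$ along every row and column. For an $n\times n$ ASM $A$, put
\[
g(r,c)=r+c-\sum_{r'\le r,\ c'\le c}A_{r',c'},\qquad 0\le r,c\le n.
\]
This variant of the corner sum matrix of \cite{RR} identifies ASMs with the functions $g$ that grow by $0$ or $1$ in each argument and satisfy $g(r,0)=g(0,r)=r$ and $g(r,n)=g(n,r)=n$. We encode a Young diagram $\lambda$ inside the $n\times n$ square by the word with $n$ zeros and $n$ ones in which the $a$-th one from the right has $\lambda_a$ zeros to its left.

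\begin{defi}
Let $L(A)$ be the $n\times2n$ matrix whose $i$-th row is the word of the Young diagram
\[
\lambda^i=\{(a,b):\ 1\le a,b\le i,\ g(i-a,i-b)\ge i\}.
\]
We put $\lp(A)=\lp(L(A))$ and define $\rho(A)$ by $D(L(A))=D_{\rho(A)}$.
\end{defi}

The next lemma shows that $\rho(A)$ is well defined. For example,
\[
A=\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}\quad\text{gives}\quad
L(A)=\begin{pmatrix}1&1&1&0&0&0\\1&1&0&1&0&0\\1&1&0&1&0&0\end{pmatrix},
\]
with $\lp(A)=1$ and $\rho(A)=\{16,23,45\}$.

\begin{lem}\label{lem:ASM}
The map $A\mapsto L(A)$ is a bijection from $n\times n$ ASMs to the lattice $n\times2n$ matrices $L$ such that $\mu(L)=(n^n)$ and $D(L)=D_\rho$ for some $\rho$.
\end{lem}

\begin{proof}
A matrix with $\mu(L)=(n^n)$ is a sequence of diagrams $\lambda^1,\dots,\lambda^n$. The number $d_i(t)$ is the number of cells $(a,b)$ of $\lambda^{i+1}$ with $b-a=n-t$, minus the same number for $\lambda^i$. Since $d_i$ changes by at most $1$ at a time, $L$ is lattice if and only if no $d_i$ has two consecutive positive values. This means that no skew diagram $\lambda^{i+1}\setminus\lambda^i$ has two adjacent cells. If pairs with a non-positive coordinate are regarded as members of every diagram, the condition reads
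\begin{equation}\label{eq:cells}
(a,b)\in\lambda^{i+1}\quad\Longrightarrow\quad(a-1,b),\,(a,b-1)\in\lambda^i .
\end{equation}

A factor $01$ in the first row joins two top points, so $D(L)=D_\rho$ implies $\lambda^1=\emptyset$. Conversely, if $\lambda^1=\emptyset$ and \eqref{eq:cells} holds, then $a+b\le i$ for all cells of $\lambda^i$ with $a,b\ge1$. Row $i$ then begins with $n-i+1$ ones and ends with $n-i+1$ zeros. So all curves from the top run diagonally to the sides, and $D(L)=D_\rho$ for some $\rho$.

It remains to match ASMs with the sequences that satisfy $\lambda^1=\emptyset$ and \eqref{eq:cells}. The correspondence is
\[
g(r,c)\ge i\iff(i-r,i-c)\in\lambda^i\qquad(1\le i\le n,\ 0\le r,c\le n).
\]
By \eqref{eq:cells}, the right-hand side holds for an initial segment of values of $i$, so it defines a function $g$ with values in $\{0,\dots,n\}$. The boundary values of $g$ follow from our convention and the bound $a+b\le i$. Finally, $g$ is weakly increasing exactly when the $\lambda^i$ are Young diagrams, and its increments are at most $1$ exactly when \eqref{eq:cells} holds.
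\end{proof}

\section{Proof of Theorem~\ref{thm:qkz}}\label{sect:qkz}

We recall the definition of $\psi_\rho$ from \cite[Sections~1.2 and~3.1]{DZ08}. Let $q\in\mathbb C$ be generic and $\tau=-q-q^{-1}$. The Temperley--Lieb generator $e_j$ acts on a matching by joining the curves that end at $j$ and $j+1$ and adding a new arc $\{j,j+1\}$. A closed loop is replaced by a factor $\tau$. Let $\sigma_j$ exchange the variables $z_j$ and $z_{j+1}$. The level one qKZ solution $\Psi=\sum_\rho\Psi_\rho(z_1,\dots,z_{2n})\,\rho$ satisfies
\begin{equation}\label{eq:qkz}
(qz_j-q^{-1}z_{j+1})\,\sigma_j\Psi=(qz_{j+1}-q^{-1}z_j)\Psi+(z_{j+1}-z_j)\,e_j\Psi,\qquad1\le j<2n,
\end{equation}
and its component at the link pattern $\rho_0=\{\{j,2n+1-j\}:1\le j\le n\}$ is
\begin{equation}\label{eq:base}
\Psi_{\rho_0}=\prod_{1\le j<k\le n}(qz_j-q^{-1}z_k)\prod_{n<j<k\le2n}(qz_j-q^{-1}z_k).
\end{equation}
The equations \eqref{eq:qkz} express all components, in a triangular way, through divided differences of the component at $\rho_0$. Any solution is therefore determined by that component. One sets $\psi_\rho(\tau)=\Psi_\rho(1,\dots,1)/\Psi_{\rho_0}(1,\dots,1)$.

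By Proposition~\ref{prop:loop} and Lemma~\ref{lem:ASM}, Theorem~\ref{thm:qkz} is equivalent to the following statement.

\begin{prop}
The coefficient of $s_{(n^n)}(\x)$ in $Z_{D_\rho}(\x)$ is $\psi_\rho(\tau)$.
\end{prop}

\begin{proof}
We write $\Psi$ as an integral of an inhomogeneous version of $Z_{D_\rho}$. The idea of solving qKZ equations by integrating such partition functions goes back to Reshetikhin \cite{Res}, and the weights are those of the usual transfer matrix \cite{DZ08}. Give the entry of $L$ in row $i$ and column $j$, $1\le j\le 2n$, the weight $qz_j-q^{-1}y_i$ if it is $0$ and $z_j-y_i$ if it is $1$. Let $Z_D(\y;\z)$ be the resulting generating function, still with weight $\tau$ per loop. Call $D$ \emph{proper} if it joins no two top points, no two left points and no two right points.

\smallskip
\emph{Step 1: exchange relations.} Put $\alpha_j=qz_j-q^{-1}y$, $\beta_j=z_j-y$, $a=qz_{j+1}-q^{-1}z_j$ and $b=z_{j+1}-z_j$. Then
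\[
a\,(\alpha_j\beta_{j+1}-\beta_j\alpha_{j+1})=b\,(\alpha_j\alpha_{j+1}+\beta_j\beta_{j+1}+\tau\beta_j\alpha_{j+1}),
\]
since both sides equal $(q-q^{-1})yab$. This is the Yang--Baxter equation. It says that attaching $a+be_j$ below a row has the same effect as attaching it above the row and exchanging $z_j$ and $z_{j+1}$. Apply this to all rows of $Z=\sum_DZ_D(\y;\z)\,D$. When attached at the top, $e_j$ joins two top points. For proper $D$ we therefore get
\begin{equation}\label{eq:exch}
a\,Z_D+b\,(e_jZ)_D=a\,\sigma_jZ_D,
\end{equation}
where $e_j$ acts on the bottom points.

The same argument applies to adjacent rows. Indeed, transposition preserves both kinds of squares, and the substitution $y\leftrightarrow z$, $q\to q^{-1}$ only negates both weights. Now the generator joins two left points or two right points, so neither of its two terms contributes to a proper $D$. Hence $Z_D(\y;\z)$ is symmetric in $\y$ for proper $D$.

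\smallskip
\emph{Step 2: the integral.} For proper $D$ and all $z_j$ close to $1$, define
\[
I_D(\z)=\frac1{n!}\oint\!\cdots\!\oint\frac{\Delta(\y)^2\,Z_D(\y;\z)}{\prod_{i=1}^n\prod_{j=1}^{2n}(z_j-y_i)(qz_j-q^{-1}y_i)}\ \prod_{i=1}^n\frac{dy_i}{2\pi\mathrm i}.
\]
Each contour is a small circle around $1$ that encloses all $z_j$ and no $q^2z_j$. We claim that $I_D=0$ unless $D=D_\rho$ for some $\rho$.

We may assume that the $z_j$ are distinct. By the residue theorem, the factor $\Delta(\y)^2$ and the symmetry in $\y$, the integral is a linear combination of the values $Z_D(z_{c_1},\dots,z_{c_n};\z)$ with $c_1<\dots<c_n$. A matrix that contributes to such a value has $0$ in each position $(i,c_i)$. Suppose that the curves entering row $i$ from above in the columns $c\ge c_i$ come from the top boundary, as they do for $i=1$. A factor $01$ in these columns would join two of them, so row $i$ has only zeros there. Consequently the right point of row $i$ is joined to the top, and so are the curves entering row $i+1$ in the columns $c>c_i$. By induction, $I_D\ne0$ forces all right points to be joined to the top.

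The integrand is $O(y_i^{-2})$ at infinity, so we may use the poles $y_i=q^2z_{c_i}$ instead, now ordered by $c_1>\dots>c_n$. They force an entry $1$ in each position $(i,c_i)$. The mirror image of the preceding argument shows that all left points are joined to the top. This proves the claim.

\smallskip
\emph{Step 3: identification with $\Psi$.} If $e_jD$ is a multiple of $D_\rho$, then $D$ is proper. So we can integrate \eqref{eq:exch}, and by Step~2 the vector $I=\sum_\rho I_{D_\rho}\,\rho$ satisfies $aI+be_jI=a\sigma_jI$. It follows that
\[
\widetilde\Psi=\prod_{1\le j<k\le2n}(qz_j-q^{-1}z_k)\cdot I
\]
satisfies \eqref{eq:qkz}.

The only matrix with $D(L)=D_{\rho_0}$ has all rows equal to $1^n0^n$. To see this, suppose that the rows below row $i$ have this form, so that all curves leaving row $i$ downwards run diagonally outwards. If row $i$ began with $0$ or ended with $1$, one of its side points would not be joined to the top. A factor $10$ away from the middle would join two boundary points in the same half of the rectangle, neither of them on the top. Both are impossible for $D_{\rho_0}$, so row $i$ is $1^n0^n$ as well.

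After cancellation, the only poles of the integrand of $I_{D_{\rho_0}}$ inside the contours are thus $y_i=z_k$ with $k>n$. The $n!$ non-zero residues are equal, and we get
\[
I_{D_{\rho_0}}=\pm\prod_{j\le n<k}(qz_j-q^{-1}z_k)^{-1}.
\]
Comparison with \eqref{eq:base} gives $\widetilde\Psi_{\rho_0}=\pm\Psi_{\rho_0}$, and hence $\widetilde\Psi=\pm\Psi$.

\smallskip
\emph{Step 4: the homogeneous limit.} Set all $z_j=1$ and substitute $x_i=(1-y_i)/\eta_i$, where $\eta_i=q-q^{-1}y_i$. Then
\[
Z_D(\y;\mathbf 1)=Z_D(\x)\prod_i\eta_i^{2n},\qquad x_i-x_j=\frac{(q^{-1}-q)(y_i-y_j)}{\eta_i\eta_j},\qquad dx_i=\frac{(q^{-1}-q)\,dy_i}{\eta_i^2}.
\]
All powers of $\eta_i$ cancel in the integral. Up to a non-zero factor independent of $\rho$, the value $I_{D_\rho}(\mathbf 1)$ is therefore the coefficient of $(x_1\cdots x_n)^{2n-1}$ in $\Delta(\x)^2Z_{D_\rho}(\x)$. In $\Delta(\x)^2s_\mu(\x)=\asym\x^\delta\cdot\asym\x^{\mu+\delta}$, this monomial has coefficient $\pm n!$ if $\mu=(n^n)$, and $0$ otherwise. So $\Psi_\rho(\mathbf 1)$ is proportional to the coefficient of $s_{(n^n)}$ in $Z_{D_\rho}(\x)$. Since $Z_{D_{\rho_0}}(\x)=s_{(n^n)}(\x)$, the proposition follows.
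\end{proof}

For $n=3$, the seven ASMs give $1$, $2\tau$, $\tau^2$, $\tau^2$ and $\tau+\tau^3$ for the link patterns $\{16,25,34\}$, $\{16,23,45\}$, $\{14,23,56\}$, $\{12,36,45\}$ and $\{12,34,56\}$, respectively.

\section{Final remarks}

Three natural extensions of Theorem~\ref{thm:main} are false. First, the bottom row must be strictly increasing, since $R_{(0,0)}=-w$. Second, one cannot add a fourth term $tx_j$ to the factors in \eqref{eq:R}. For $\bk=(0,1,2)$ and $u=v=0$, this would give $t^3s_{2,1}+(t^2w-tw^2)s_{1,1,1}$. Third, in connection with the question about an algebra structure in \cite[Section~5]{AFKNT}, products of modified Robbins polynomials do not expand positively in the same family. For $v=1$ we have
\[
R_{(0,1,2)}^2=R_{(0,1,2)}+uR_{(0,2,3)}-uwR_{(1,2,3)}+(\text{terms of degree at least $4$ in }\x).
\]
Product rules for related functions with a different normalisation can be found in \cite{GWZ}.

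Our proofs rely on cancellation, and two bijective problems remain open. We have not found an insertion algorithm that sends a configuration to a lattice configuration together with a semistandard tableau. By Proposition~\ref{prop:TSPP}, such an algorithm would provide the bijection asked for in \cite{FS24}. Nor do we have a bijection from ASMs to TSSCPPs that takes $\lp(A)$ to the number of vertical steps.

\end{document}
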